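\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HN}{\mathsf{HN}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Shift}{\mathsf{SparseShift}}
\newcommand{\Proj}{\mathsf{PolyProj}}
\newcommand{\etr}{\exists\R}
\newcommand{\utr}{\forall\R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Short Reductions from Hilbert's Nullstellensatz\\
to Problems in Algebra and Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
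\maketitle

\begin{abstract}
Hilbert's Nullstellensatz Problem $\HN_R$ is to decide whether a polynomial
system has a solution in the ring $R$. Bl\"aser, Dutta and Jindal reduced it to
three problems: sparsifying a polynomial by a shift, recognizing affine
projections, and, over the reals, deciding whether a biquadratic form takes a
negative value. We give simpler proofs of all three theorems.

For sparse shifts, we write down one cubic polynomial and count exactly how many
monomials a shift gains or loses. The argument is the same over every integral
domain, finite fields included. For affine projections, we project onto a power
of a single variable and compare coefficients.

For biquadratic forms, a one-line identity turns a system of strict bilinear
inequalities into a single biquadratic inequality. It replaces the error
analysis of approximate repeated squaring on which the earlier proof rests. We
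also include short derivations of the consequences, namely that convexity,
hyperbolicity and real stability of quartics are $\utr$-complete.
\end{abstract}

\section{Introduction}

Many questions in algebra and optimization can be answered by writing down
polynomial equations and testing whether they are solvable. To show that nothing
is lost in this approach, one needs a reduction in the opposite direction,
starting from the following problem~\cite{BCSS}.

\smallskip
$\HN_R$ (Hilbert's Nullstellensatz over $R$): The input is a list
$f_1,\dots,f_t\in R[x_1,\dots,x_n]$. Is there a point of $R^n$ at which all of
them vanish?
\smallskip

Over a finite field this problem is $\NP$-complete. Over $\R$, with integer
coefficients, it is complete for the existential theory of the reals $\etr$,
and its complement is complete for $\utr$; see the compendium~\cite{SCM}. Both
classes lie in $\mathsf{PSPACE}$~\cite{Canny}, and recent preprints place them in
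the counting hierarchy~\cite{Meiburg,OpenAI}.

Bl\"aser, Dutta and Jindal~\cite{BDJ} proved that each of the problems below is
at least as hard as $\HN$ or its complement. Theirs are the only proofs of these
theorems that we know of. The purpose of this paper is to replace them by short
ones. We use no lemma from~\cite{BDJ}. We do use some of its ideas, and
Section~\ref{sec:results} says which.

\subsection{Affine Projections of Polynomials}

\begin{problem}[$\Proj_\F$]
The input consists of $f\in\F[y_1,\dots,y_m]$ and $g\in\F[x_1,\dots,x_n]$. Are
there $A\in\F^{m\times n}$ and $b\in\F^m$ with $f(Ax+b)=g(x)$?
\end{problem}

The permanent versus determinant question and the complexity of matrix
multiplication can both be phrased in this way. Kayal~\cite{Kayal} proved the
problem $\NP$-hard, and~\cite{BDJ} raised the lower bound to $\HN_\F$ for every
field $\F$.

\subsection{Sparse Shifts of Polynomials}

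\begin{problem}[$\Shift_R$]
The input is $f\in R[x_1,\dots,x_n]$. Is there an $a\in R^n$ for which $f(x+a)$
has fewer monomials than $f(x)$?
\end{problem}

Chillara, Grichener and Shpilka~\cite{CGS} reduced $\HN_R$ to this problem for
integral domains that contain a nonzero non-unit, and they asked about fields.
Baraskar, Dewan, Saha and Sinha~\cite{BDSS} proved $\NP$-hardness over every
integral domain for the version with a prescribed target sparsity. Hardness for
$\HN_\F$ over infinite fields was then obtained in~\cite{BDJ}, by a two-stage
construction with several families of auxiliary constraints.

\subsection{Biquadratic Forms and Convexity}

A polynomial $Q(x,y)$ is a \emph{biquadratic form} if each of its monomials has
degree two in the variables $x$ and degree two in the variables $y$.

\begin{problem}[Biquadratic non-negativity]
The input is a biquadratic form $Q$. Is $Q(x,y)\ge0$ for all real $x,y$?
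\end{problem}

The $\coNP$-hardness of this problem goes back to Ling, Nie, Qi and
Ye~\cite{LNQY}. Ahmadi, Olshevsky, Parrilo and Tsitsiklis~\cite{AOPT} reduced it
to testing convexity of a quartic. Schaefer and \v{S}tefankovi\v{c}~\cite{SS24}
showed that non-negativity of general quartics is $\utr$-complete, and their
method was refined in~\cite{BDJ} so as to produce biquadratic forms.

\subsection{Hyperbolicity and Real Stability}

A real form $p$ is \emph{hyperbolic} with respect to a vector $e$ if $p(e)>0$ and
$\tau\mapsto p(b+\tau e)$ has only real roots for every real vector $b$. A real
polynomial $p$ is \emph{real stable} if $p(b+\mathrm{i}a)\ne0$ whenever $b$ is
real and all entries of $a$ are positive. Saunderson~\cite{Saunderson} and
Chin~\cite{Chin}, respectively, proved that these properties are $\coNP$-hard to
test for cubics. For quartics, both were shown $\utr$-complete in~\cite{BDJ}.

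\section{Our Results}\label{sec:results}

We reprove the six theorems of~\cite{BDJ}. Polynomials may be given in dense,
sparse or circuit representation, and all reductions are polynomial-time
many-one reductions. Section~\ref{sec:prelim} fixes the conventions.

\begin{theorem}\label{thm:shift}
Let $R$ be an integral domain, for instance any field. Then $\HN_R$ reduces to
$\Shift_R$ in each of the three representations, even if the latter problem is
restricted to degree three.
\end{theorem}

This contains the theorem of~\cite{BDJ} on infinite fields and the corresponding
theorem of~\cite{CGS} on non-fields. Finite fields require no extra work.

\begin{theorem}\label{thm:proj}
Let $\F$ be any field. Then $\HN_\F$ reduces to $\Proj_\F$ in the sparse and in
the circuit representation, even if $g$ must be a power of one variable.
\end{theorem}

\begin{theorem}\label{thm:biq}
Biquadratic non-negativity is $\utr$-complete.
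\end{theorem}

The other three theorems are consequences of Theorem~\ref{thm:biq}.

\begin{theorem}\label{thm:convex}
It is $\utr$-complete to test whether a quartic polynomial is convex.
\end{theorem}

\begin{theorem}\label{thm:hyp}
It is $\utr$-complete to test whether a quartic form is hyperbolic with respect
to a given vector.
\end{theorem}

\begin{theorem}\label{thm:stable}
It is $\utr$-complete to test whether a quartic form is real stable.
\end{theorem}

\subsection{Proof Idea for Theorem~\ref{thm:shift}}

Shifting a quadratic form $q$ by $a$ creates the constant term $q(a)$, so a
violated equation costs a monomial. The obstacle is that the linear terms change
too, and cancellations among them might pay for the violation.

We include $q+\gamma\ell$ for \emph{every} $\gamma$ in a set $\Gamma$ that
\emph{contains zero}, where $\ell$ is the sum of the variables. After any shift,
a given linear term is missing from at most one member of this family. Before
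the shift it is already missing from one, namely $\gamma=0$. So no shift saves
anything on linear terms. A violated equation, on the other hand, produces a
constant term in all members but at most one.

Tagging equations with fresh variables and adding the form $\ell$ are ideas
from~\cite{CGS}. Distinct multipliers of $\ell$, and sums of fresh variables as
weights, are from~\cite{BDJ}, where each quadratic constraint receives one
nonzero multiplier. With our choice of multipliers, their monomial variables,
duplicated constraints, penalty for nonzero shifts, case analysis and second
stage all become unnecessary.

\subsection{Proof Idea for Theorem~\ref{thm:proj}}

As in~\cite{BDJ}, distinct high powers force the unknowns of the system to be
mapped to constants, and one extra variable absorbs the resulting sum. In place
of their pair of new variables for each equation, we store all equations as
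coefficients of powers of a single variable. Their induction over the equations
then becomes one comparison of coefficients.

\subsection{Proof Idea for Theorem~\ref{thm:biq}}

Solvability of equations is a closed condition, while $Q<0$ is an open one. The
standard bridge is to allow a doubly exponentially small error, which is
generated by repeated squaring~\cite{SS17,Matousek}. In~\cite{SS24,BDJ} the
squaring takes place inside the single final inequality. Each squaring step is
then only approximate, and a technical lemma has to control how the errors
propagate.

We first build a \emph{system} of strict bilinear inequalities, where squaring
needs no error analysis. As in~\cite{BDJ}, bilinearity comes from keeping two
copies of each variable. Only then do we merge the system into one inequality,
by means of the identity
\begin{equation}\label{eq:identity}
(b-\alpha\beta-uv)^2+(\alpha v-u\beta)^2
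=(b-\alpha\beta)^2+\alpha^2v^2+u^2\beta^2+u^2v^2-2uvb .
\end{equation}
For $u=v=1$, the left side can be made zero if $b\ge1$, and the right side is at
least one if $b\le0$.

\subsection{Proof Idea for Theorems~\ref{thm:convex}--\ref{thm:stable}}

Up to small changes, the constructions here are those of~\cite{AOPT},
\cite{BDJ} and~\cite{Chin}. We include them with direct verifications. In
particular, the quadratic formula takes the place of the B\'ezoutian and Schur
complement computation in~\cite{BDJ}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomials and Polynomial Systems}

The dense representation lists all coefficients up to the degree, the sparse one
lists the nonzero terms, and the third is an arithmetic circuit. Over a general
ring, ring operations have unit cost~\cite{BCSS}. In the problems about $\etr$
and $\utr$, the input numbers are rational and written in binary.

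For an infinite domain $R$ we assume that $k$ distinct elements can be listed in
time polynomial in $k$. One can take integers in characteristic zero, and
otherwise powers of an element that is transcendental over the prime field. Only
for infinite algebraic extensions of $\F_p$ is this a condition on how $R$ is
presented. The reduction in~\cite{BDJ} needs it as well, to write down its
distinct multipliers.

We use the following standard normal form.

\begin{lemma}\label{lem:normal}
From an instance of $\HN_R$ in any of the three representations, one can compute
in polynomial time homogeneous quadratic forms
$q_1,\dots,q_t\in R[x_1,\dots,x_n]$ such that the instance is solvable if and
only if the $q_j$ have a common zero $a\in R^n$ with $a_1=1$.
\end{lemma}

\begin{proof}
Convert the input into circuits of fan-in two, and give every gate a variable.
The system is then expressed by equations of the shapes $z=c$, $z=z'+z''$ and
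$z=z'z''$, with $z=0$ at the outputs. Let $x_1$ be a new variable, and multiply
each term of degree $d$ by $x_1^{2-d}$.
\end{proof}

\subsection{Real Quadratic Systems}

Theorem~\ref{thm:biq} uses two published results. The proof in~\cite{BDJ} also
starts from the first one, and uses a separation bound of the same kind as the
second.

\begin{theorem}[{\cite[Lemma 3.9]{Schaefer}}]\label{thm:ball}
It is $\etr$-complete to decide whether given integer polynomials of degree at
most two have a common zero in the closed unit ball.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{JPT}, applied to the inequalities $4-w_i^2\ge0$}]
\label{thm:jpt}
Let $N\ge2$ and $H\ge4N$. Let $g\in\Z[w_1,\dots,w_N]$ have degree at most four and
coefficients of absolute value at most $H$. If $g$ is positive on $[-2,2]^N$,
then its minimum there is at least $(2^{4-N/2}\,4^NH)^{-N8^N}$.
\end{theorem}

\begin{corollary}\label{cor:gap}
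Given $e_1,\dots,e_r\in\Z[w_1,\dots,w_N]$ of degree at most two, with $N\ge2$, one
can compute in polynomial time a polynomially bounded integer $m$ with the
following property. If some $w\in[-2,2]^N$ has $|e_j(w)|<2^{-2^m}$ for all $j$,
then the $e_j$ have a common real zero.
\end{corollary}

\begin{proof}
Let $H$ be the largest of $4N$, $r$ and the absolute values of the coefficients
of $g=\sum_je_j^2$. Put $m=4N+1+\lceil\log_2H\rceil$, so that
$N8^N(4+2N+\log_2H)\le16^N\cdot2H\le2^m$. If there is no common zero,
Theorem~\ref{thm:jpt} gives $g\ge2^{-2^m}$ on the cube. But a point $w$ as in the
statement has $g(w)<r\,2^{-2^{m+1}}\le2^{-2^m}$.
\end{proof}

\subsection{Convex, Hyperbolic and Real Stable Polynomials}\label{sec:member}

The problems in Theorems~\ref{thm:biq}--\ref{thm:stable} lie in $\utr$, because
each property is defined by a universal sentence of polynomial length. For
non-negativity and convexity this is the defining inequality. For real stability
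it is the definition with $p(b+\mathrm{i}a)$ split into real and imaginary parts.
Hyperbolicity says that $p(e)>0$ and that $p(b+\mathrm{i}\tau e)\ne0$ for all real
$b$ and all real $\tau\neq0$. For circuit inputs, one quantifies over the gate
values as well. Hence only hardness has to be proved.

For real stability we need the following classical fact.

\begin{theorem}[G{\aa}rding~\cite{Garding}]\label{thm:garding}
A form $p$ that is hyperbolic with respect to $e$ is hyperbolic with respect to
every vector in the connected component of $\{p\ne0\}$ that contains $e$.
\end{theorem}

\section{Reduction from HN to SparseShift}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Take $q_1,\dots,q_t$ from Lemma~\ref{lem:normal}. Add a variable $x_0$ and put
$\ell=x_0+x_1+\dots+x_n$. Choose $\Gamma\subseteq R$ with $0\in\Gamma$ and
$|\Gamma|=\min\{nt+2,|R|\}$, and let $K=|\Gamma|-1\ge1$. With new variables
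$y_{j,\gamma}$ and $z_k$, define
\[
P=\sum_{j=1}^t\sum_{\gamma\in\Gamma}y_{j,\gamma}\bigl(q_j(x)+\gamma\,\ell(x)\bigr)
+(z_1+\dots+z_K)(x_1-1).
\]
It has degree at most three and polynomially many variables, so it can be written
in polynomial time in each representation.

Every monomial of $P$ contains exactly one of the variables $y,z$, to the first
power, and this stays true after shifting $x$. Shifting $y$ and $z$ therefore
just adds a polynomial in $x$ alone, which cancels nothing. So it suffices to
shift $x$ by some $a\in R^{n+1}$. The coefficient of $y_{j,\gamma}$ becomes
\[
q_j(x)+\sum_{i=0}^n\bigl(\partial_iq_j(a)+\gamma\bigr)x_i
+\bigl(q_j(a)+\gamma\,\ell(a)\bigr),
\]
where $\partial_0q_j=0$. Only three kinds of monomials can appear or disappear.
\begin{itemize}
\item \emph{The monomials $y_{j,\gamma}x_i$ with $i\ge1$.} Fix $i$ and $j$. Before
the shift, exactly one of them is missing, the one with $\gamma=0$. Afterwards
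one is missing if $-\partial_iq_j(a)\in\Gamma$, and none is missing otherwise.
In total their number grows by
\[
\lambda=\#\{(i,j):-\partial_iq_j(a)\notin\Gamma\}.
\]
We have $0\le\lambda<K$, because either $K=nt+1$, or $\Gamma=R$ and $\lambda=0$.
\item \emph{The monomials $y_{j,\gamma}$.} None is present before the shift.
Afterwards their number is
\[
\kappa=\#\{(j,\gamma):q_j(a)+\gamma\,\ell(a)\ne0\}.
\]
\item \emph{The monomials $z_k$.} All $K$ of them disappear if $a_1=1$, and all of
them remain otherwise.
\end{itemize}
Thus the shift makes $P$ sparser if and only if
\begin{equation}\label{eq:count}
a_1=1\quad\text{and}\quad\lambda+\kappa<K .
\end{equation}

Suppose that $(a_1,\dots,a_n)$ is a common zero of the $q_j$ with $a_1=1$. Choose
$a_0$ so that $\ell(a)=0$. Then $\kappa=0$, and \eqref{eq:count} holds.

Conversely, suppose that \eqref{eq:count} holds. Then $\kappa\le|\Gamma|-2$, so
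for each $j$ the equation $q_j(a)+\gamma\,\ell(a)=0$ holds for two different values
of $\gamma$. Since $R$ is a domain, subtracting the two equations gives
$\ell(a)=0$, and hence $q_j(a)=0$. So the $q_j$ have a common zero with $a_1=1$.
\end{proof}

\section{Reduction from HN to PolyProj}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
By Lemma~\ref{lem:normal}, with $x_1-1$ added to the list, we may start from
polynomials $f_1,\dots,f_t\in\F[x_1,\dots,x_n]$ of degree at most two. Choose an
integer $E\in\{t+3,t+4\}$ that is nonzero in $\F$, and define
\[
f(x,u,v)=\sum_{i=1}^nx_i^{E+i}+u^E+\sum_{j=1}^tf_j(x)\,u^{j+1}+v,
\qquad g(s)=s^E .
\]
Both have sparse representations and circuits of polynomial size. If $a$ is a
common zero of the $f_j$, then $f\bigl(a,s,-\sum_ia_i^{E+i}\bigr)=s^E$.

Conversely, suppose that substituting affine polynomials in $s$ for $x,u,v$ turns
$f$ into $s^E$. All terms of $f$ outside the first sum have degree at most $E$. If
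$i$ were the largest index for which $x_i$ receives a non-constant polynomial,
the result would have degree $E+i$. Hence $x$ receives a constant vector $a$.
Writing $\alpha s+\beta$ for the image of $u$, we obtain
\[
(\alpha s+\beta)^E+\sum_{j=1}^tf_j(a)\,(\alpha s+\beta)^{j+1}
+(\text{an affine polynomial in }s)=s^E .
\]
Since $t+1\le E-2$, the coefficients of $s^E$ and $s^{E-1}$ give $\alpha^E=1$ and
$E\alpha^{E-1}\beta=0$. So $\alpha\ne0$ and $\beta=0$. The coefficient of $s^{j+1}$
now gives $f_j(a)=0$ for each $j$.
\end{proof}

\section{\texorpdfstring{$\utr$}{Forall-R}-completeness of Biquadratic
Non-negativity and Convexity}

The first lemma is the usual passage to strict inequalities, arranged so that
the outcome is bilinear.

\begin{lemma}\label{lem:strict}
It is $\etr$-hard to decide whether given integer bilinear forms
$b_1(x,y),\dots,b_r(x,y)$ are all positive at some real point.
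\end{lemma}

\begin{proof}
Take an instance of Theorem~\ref{thm:ball}. Add a slack variable, call all the
variables $x_1,\dots,x_n$, and add the polynomial $\sum_ix_i^2-1$. The question is
now whether the polynomials have any common real zero, and all such zeros lie in
$[-1,1]^n$.

Replace each quadratic monomial $x_ix_k$, $i\le k$, by $x_iy_k$, and add the
polynomials $x_i-y_i$. The resulting polynomials $e_j(x,y)$ are \emph{bi-affine},
meaning that they have degree at most one in $x$ and at most one in $y$. Their
common zeros are the pairs $(a,a)$ with $a$ a zero of the previous system. Take
$m$ from Corollary~\ref{cor:gap} and consider, for all $i,j$ and $1\le k\le m$,
the inequalities
\begin{gather*}
-2<x_i,\,y_i<2,\qquad -\eps_m<e_j(x,y)<\eps_m,\\
0<\eps_0,\,\delta_0<\tfrac12,\qquad 0<\eps_k,\,\delta_k<\eps_{k-1}\delta_{k-1}.
\end{gather*}
A common zero of the $e_j$ satisfies them with $\eps_k=\delta_k=3^{-3^k}$.
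Conversely, every solution has $\eps_k,\delta_k<2^{-2^k}$ by induction on $k$, so
the $e_j$ have a common zero by Corollary~\ref{cor:gap}.

Each inequality can be written as $h(X,Y)>0$ for an integer polynomial $h$ that is
bi-affine in $X=(x,\eps)$ and $Y=(y,\delta)$. Replace it by the bilinear inequality
$x_0y_0\,h(X/x_0,Y/y_0)>0$, and add $x_0y_0>0$. This does not change solvability.
\end{proof}

\begin{lemma}\label{lem:merge}
Bilinear forms $b_1(x,y),\dots,b_r(x,y)$ are all positive at some real point if
and only if
\[
Q=\sum_{j=1}^r\Bigl[\bigl(b_j(x,y)-\alpha_j\beta_j-uv\bigr)^2
+(\alpha_jv-u\beta_j)^2\Bigr]-u^2v^2
\]
takes a negative value.
\end{lemma}

\begin{proof}
If all $b_j(x,y)$ are positive, scale $x$ so that they are all at least $1$. With
$u=v=1$ and $\alpha_j=\beta_j=\sqrt{b_j(x,y)-1}$ we get $Q=-1$.

Conversely, suppose that $Q<0$ at some point. The brackets are non-negative, so
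each of them is less than $u^2v^2$. By \eqref{eq:identity}, the $j$-th bracket is
at least $u^2v^2-2uv\,b_j(x,y)$. Hence $b_j(uv\,x,\,y)=uv\,b_j(x,y)>0$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biq}]
Every expression that is squared in $Q$ is bilinear in the groups $(x,\alpha,u)$
and $(y,\beta,v)$. So $Q$ is a biquadratic form, and it can be expanded in
polynomial time. By Lemmas~\ref{lem:strict} and~\ref{lem:merge}, deciding whether
it takes a negative value is $\etr$-hard. Membership was noted in
Section~\ref{sec:member}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:strict} also follows from the $\etr$-hardness of realizing simple
order types~\cite{Mnev,Shor}, since the orientation determinant of three points
in the plane is bilinear in their first and second coordinates. We proved it
directly in order not to depend on that deeper theorem.
\end{remark}

For the rest of the paper, $Q(x,y)$ is a biquadratic form with integer
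coefficients, and $C$ is one plus the sum of their absolute values. Norms are
Euclidean.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
We show that $F=Q+C(\norm{x}^4+\norm{y}^4)$ is convex if and only if $Q\ge0$.
Convexity means that the coefficient $D$ of $\tau^2$ in $F(x+\tau\xi,y+\tau\eta)$ is
non-negative for all $x,y,\xi,\eta$. For $y=0$ and $\xi=0$ we have $D=Q(x,\eta)$,
so convexity implies $Q\ge0$.

In general, the contribution of $Q$ to $D$ is $Q(\xi,y)+Q(x,\eta)$ plus four mixed
terms for each monomial. The mixed terms add up to at most
$4C\norm{x}\norm{\xi}\norm{y}\norm{\eta}$ in absolute value. The coefficient of
$\tau^2$ in $\norm{x+\tau\xi}^4$ is
$2\norm{x}^2\norm{\xi}^2+4\langle x,\xi\rangle^2$, and likewise for $y$. Therefore
\[
D\ge Q(\xi,y)+Q(x,\eta)+2C\bigl(\norm{x}\norm{\xi}-\norm{y}\norm{\eta}\bigr)^2,
\]
which is non-negative if $Q\ge0$.
\end{proof}

\section{\texorpdfstring{$\utr$}{Forall-R}-completeness of Hyperbolicity and
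Real Stability}

Write $w=(x,y)\in\R^n$, so that $|Q(w)|\le C^2\norm{w}^4$. Define
\[
p(w_0,w)=w_0^4-2Cw_0^2\norm{w}^2+Q(w),\qquad e=(1,0,\dots,0).
\]

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
As $p(e)=1$, the form $p$ is hyperbolic with respect to $e$ exactly when
$\tau\mapsto p(\tau,w)$ has only real roots for every $w$. These roots are the
square roots of the two real numbers
\[
C\norm{w}^2\pm\sqrt{C^2\norm{w}^4-Q(w)} .
\]
Both numbers are non-negative if and only if $Q(w)\ge0$. So $p$ is hyperbolic with
respect to $e$ if and only if $Q\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Define $M:\R^n\times\R^n\to\R^{n+1}$ by
$M(z,z')=\bigl(2C\sum_i(z_i+z_i'),\,z-z'\bigr)$. This linear map is onto, and it
sends the all-ones vector $\mathbf 1$ to $4Cn\,e$. We show that the quartic form
$p\circ M$ is real stable if and only if $Q\ge0$.

If $p\circ M$ is real stable, then for every real $b$ the real polynomial
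$\tau\mapsto p(Mb+\tau M\mathbf 1)$ has no root in the open upper half-plane, and so
it has only real roots. Thus $p$ is hyperbolic with respect to $e$, and $Q\ge0$ by
the previous proof.

Conversely, let $Q\ge0$, so that $p$ is hyperbolic with respect to $e$. The convex
cone $\{w_0>2C\norm{w}\}$ contains $e$, and on it
$p\ge w_0^2(w_0^2-2C\norm{w}^2)>0$. The cone also contains $Ma$ for every vector
$a=(z,z')$ with positive entries, because $\norm{z-z'}<\sum_i(z_i+z_i')$. By
Theorem~\ref{thm:garding}, $p$ is hyperbolic with respect to $Ma$. Hence
$p(Mb+\mathrm{i}Ma)\ne0$ for every real $b$, and $p\circ M$ is real stable.
\end{proof}

\end{document}
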